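\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

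\title{A Converse to the Chebotarev Density Theorem over $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which first-order conditions on a $p$-adic point have a density that is symmetric under $p\to p^{-1}$. G, Wei and Yin showed that splitting conditions in a finite Galois cover satisfy such a functional equation. We prove the converse: if the density of a definable set satisfies a functional equation after every dominant base change, then the set is generically a union of splitting types of a finite Galois cover. We also prove the functional equation for splitting types that record the tame character, and the two results together give an exact classification. As a consequence, local solubility of hypersurfaces of degree $k$ in $\PP^n$ has the symmetry after every base change precisely when $n=1$, $k\le2$ or $n\ge k^2$.

The proof localizes the functional equation at a single residue disc. There it says that the condition is insensitive to coarsening a valuation, and F.~K.~Schmidt's theorem on henselian valuations then produces the cover.
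\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Choose a form of degree $k$ in $n+1$ variables with Haar random coefficients in $\Z_p$, and let $\nu(k,n;p)$ be the probability that it has no nontrivial zero over $\Q_p$. The following values were computed in \cite{BCFG}, \cite{BCFJK} and \cite{BCF}.
\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c||c|}
\hline
$\nu(2,1;p)=\frac12$ & $\nu(3,1;p)=\frac{(p^2+1)^2}{3(p^4+p^3+p^2+p+1)}$\\
$\nu(2,2;p)=\frac{p}{2(p+1)^2}$ & $\nu(3,2;p)=\frac{p^9-p^8+p^6-p^4+p^3+p^2-2p+1}{3(p^2+1)(p^4+1)(p^6+p^3+1)}$\\
\hline
\end{tabular}
\end{center}
The first three are unchanged by $p\to p^{-1}$. The last, for plane cubics, is not. Bhargava, Cremona, Fisher and Gajovi\'c \cite[\S1.1]{BCFG} single out this symmetry as a phenomenon in need of explanation, and suggest that it has a common source with the functional equation of Denef and Meuser \cite{DM} for Igusa zeta functions. A full explanation should account for the failures too.

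\begin{question}\label{q}
Which conditions on a random $p$-adic point have a density that is symmetric under $p\to p^{-1}$?
\end{question}

The closest earlier work is the Chebotarev theorem of G, Wei and Yin \cite{GWY}, which gives a sufficient condition. For a generically finite Galois map of smooth proper varieties over a number field, they prove at almost all primes that the density of points with given inertia and decomposition groups is palindromic in the size of the residue field. Functional equations of the same kind have been found for motivic zeta functions \cite{Bit}, zeta functions of groups and rings \cite{Voll} and mass formulas \cite{WY}. In each case a particular construction is shown to have the symmetry. The densities of arbitrary definable sets are known to be motivic \cite{DL}, and further solubility densities are computed in \cite{BK}, but we know of no earlier result that deduces anything about a set from the symmetry of its density.

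In this paper, we answer Question \ref{q} for all first-order conditions, with the symmetry required to survive base change. The answer is that Galois covers are its only source.

It is useful to compare with finite fields, where no hypothesis is needed.

\begin{theorem}[Fried--Sacerdote \cite{FS}]
Let $A$ be a definable subset of a variety $Y$ over a number field. There is an \'etale Galois cover of a dense open $U\subset Y$ such that, over finite fields of large characteristic, the decomposition group of a point of $U$ determines whether it lies in $A$.
\end{theorem}

Over $p$-adic fields this fails badly, already for the subset $\{v(x)>0\}$ of $\PP^1$. We show that the functional equation is exactly the hypothesis that restores it.

\subsection{Main results}

Let $Y$ be a smooth, projective, geometrically connected variety over a number field $M$. A \emph{definable set} $A\subset Y$ is given on affine charts by first-order formulas in the language of valued fields with coefficients in $M$. Let $K_m$ be the unramified extension of degree $m$ of a completion $M_\fp$, with residue field $\mathbb F_{q^m}$. Give each residue disc of $Y(K_m)$ mass $1$, and let $\rho_A(m)$ be the mass of $A(K_m)$. As in \cite{GWY}, replacing $q$ by $q^{-1}$ is made precise by continuing $\rho_A$ to negative $m$.

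We say that $A$ is \emph{universally palindromic} if, for every smooth projective $W$ over a finite extension of $M$ and every dominant $h\colon W\to Y$, we have
\[\rho_{h^{-1}A}(-m)=q^{-m\dim W}\rho_{h^{-1}A}(m)\]
for almost all primes. When the normalized density is a rational function of $q^m$, this is its invariance under $q\to q^{-1}$. The definition makes no reference to Galois theory.

Now let $\wt U\to U$ be an \'etale Galois cover of a dense open subset of $Y$, with group $G$. A point of $U$ over a local field of large residue characteristic has a decomposition group $D\subset G$, and tame inertia acts through a homomorphism $\iota\colon\widehat\Z(1)\to D$; see \S\ref{s:types}.

\begin{theorem}[Theorems \ref{t:direct} and \ref{t:converse}]\label{t:main}
A definable set $A\subset Y$ is universally palindromic if and only if there are a cover $\wt U\to U$ and a set $\Theta$ of pairs $(\iota,D)$, stable under $\iota\mapsto\iota^{-1}$, such that
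\[A(K)\cap U(K)=\{y\in U(K):(\iota_y,D_y)\in\Theta\}\]
for all local fields $K$ over $M$ of large enough residue characteristic.
\end{theorem}

We prove more. If the functional equation relates $A$ to any definable set $B$, then $A$ is defined by some set $\Theta$, and $B$ is defined by its inverse. The sufficiency in Theorem \ref{t:main} refines \cite{GWY}, whose invariants remember only the image of $\iota$. The refinement is needed for conditions such as $v(x)\equiv\pm1\pmod 5$. The necessity is our main result.

Some base change must be allowed, just as twists are needed in Weil's converse theorem \cite{Weil}. Let $A\subset\PP^1$ consist of the squares of positive valuation and the nonsquares of even, nonpositive valuation. It has the same density as the set of all squares, which is palindromic. Its preimage under $z\mapsto z^2$ is a single residue disc, whose density is not.

The classification has consequences that are not visible from the definition.

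\begin{corollary}[Corollary \ref{c:boolean}]
The universally palindromic subsets of $Y$ form a Boolean algebra. If $A$ is one of them, then $\int_{A(K_m)}|\mathfrak a|\,d\mu_Y$ satisfies the Denef--Meuser functional equation for every nonzero ideal sheaf $\mathfrak a$ and almost all primes.
\end{corollary}

It also accounts for the table above.

\begin{theorem}[Theorem \ref{t:hyper}]
In the space of hypersurfaces of degree $k$ in $\PP^n$, the set of those having a rational point is universally palindromic if and only if $n=1$, $k\le2$ or $n\ge k^2$.
\end{theorem}

The proof of the converse has three steps. First, base change to quadric bundles shows that the functional equation survives twisting by Igusa-type weights. Second, these weights and a double cover isolate one residue disc, where a reciprocity argument in the spirit of Stanley \cite{St} shows that the condition cannot jump between adjacent strata of a normal crossings divisor. Third, by F.~K.~Schmidt's theorem, two valuations of the function field with the same Galois data have a common coarsening that still carries those data. This joins their strata, and compactness produces a finite cover. Ultraproducts and valuations are used in a related way by Pop \cite{Pop}, following Denef \cite{Den}, to decide when every fibre of a family is locally soluble.

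\begin{remark}[Scope]
All our statements exclude finitely many primes, so they say nothing about wild ramification. In Theorem \ref{t:hyper} we show that the symmetry fails after some base change. We do not prove that it always fails for the plain density $\nu(k,n;p)$.
\end{remark}

\subsection{Organization of the paper}

In \S\ref{s:prelim}, we fix notation, define splitting types and give a normal form for definable sets in Galois-theoretic terms. In \S\ref{s:direct}, we prove the functional equation for splitting types. The converse is proved in \S\ref{s:converse}, which is the heart of the paper. In \S\ref{s:hyper}, we treat hypersurfaces.

\section{Preliminaries}\label{s:prelim}

\subsection{Local fields and $p$-adic integration}

We put $F=M(Y)$ and fix an algebraic closure $\ol F\supset\ol M$. A \emph{local field} is a finite extension $K$ of some $M_\fp$, with $v(K^\times)=\Z$. We call $K$ \emph{large} if its residue characteristic exceeds a bound depending on the finitely many objects under discussion. These objects are tacitly spread out over $\cO_K$. We write $Q$ for the size of the residue field, so that $Q=q^m$ for $K=K_m$. For $W$ smooth and projective, $\mu_W$ is the canonical measure on $W(K)$ giving each residue disc mass $1$.

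A \emph{boundary} on $W$ is a finite family of smooth, possibly disconnected divisors $E_j$, defined over the base field and crossing normally. For $y\in W(K)$ off the boundary, $n_j(y)$ is the valuation at $y$ of a local equation of $E_j$. In the residue disc of a point lying on exactly the $E_j$ with $j\in J$, the points with given $(n_j)\in\Z_{>0}^J$ have mass $\prod_{j\in J}(Q-1)Q^{-n_j}$.

A rational function $f$ is \emph{monomial} if its divisor is a combination of the $E_j$ and it defines a morphism to $\PP^1$. On each residue disc, $v(f(y))$ is then a linear form in the $n_j$ whose nonzero coefficients have the same sign. Write $[a]_C=\max(-C,\min(a,C))$ for truncation. Then $[v(f(y))]_C$ depends only on the $\min(n_j,C)$. By canonical resolution \cite{BM}, finitely many functions and ideals can be made monomial on a birational model, equivariantly for any finite group fixing them.

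A \emph{definable function} $\varphi$ on $Y$ is a finite $\Q$-linear combination of indicator functions of definable sets. An \emph{angular component} is a homomorphism $\ac$ from $K^\times$ to the multiplicative group of the residue field which extends the reduction map on units. We use Pas's quantifier elimination \cite{Pas}, combined with Presburger's, in the following form.

\begin{theorem}[Pas]\label{t:pas}
There are finitely many $a_i\in F^\times$, integers $C,N\ge1$ and finitely many ring formulas over $M$ such that, on a dense open subset of $Y$, the value $\varphi(y)$ is a fixed function of the $[v(a_i(y))]_C$, the $v(a_i(y))\bmod N$, and the truth values of the formulas at $(\ac a_i(y))_i$. This holds for every choice of $\ac$, over large local fields and over their ultraproducts of residue characteristic zero.
\end{theorem}

We call the $a_i$ the \emph{Pas functions} of $\varphi$.

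\subsection{Palindromic forms and dual pairs}

Fix $\fp$. Let $\cE$ be the ring of functions of $m\gg0$ of the form $R(q^m)^{-1}\sum_jc_j\alpha_j^m$, where $R\in\C[Q]$ is nonzero, $c_j\in\C$ and $\alpha_j\in\C^\times$. Distinct exponentials are linearly independent, so $\rho^*(m)=\rho(-m)$ is a well defined $\C$-linear ring involution of $\cE$. The ring contains $\C(Q)$ and all periodic functions. The palindromic forms of weight $d$ of \cite{GWY} lie in $\cE$ and satisfy $Q^d\rho^*=\rho$. We extend $*$ to auxiliary variables $T_j$ by $T_j^*=T_j^{-1}$.

\begin{definition}
A \emph{base change} of $Y$ is a smooth projective $W$ of pure dimension over a finite extension $M'$ of $M$, with a morphism to $Y$ that is dominant on each component. We write $\varphi$ also for its pullback to $W$. A pair $(\varphi,\psi)$ of definable functions is \emph{dual} if, for every base change and almost all primes of $M'$, the two integrals below lie in $\cE$ and
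\[Q^{\dim W}\Big(\int_{W(K_m)}\varphi\,d\mu_W\Big)^*=\int_{W(K_m)}\psi\,d\mu_W .\]
\end{definition}

This relation is symmetric, and $A$ is universally palindromic when $(\one_A,\one_A)$ is dual. The pair $(1,1)$ is dual by Poincar\'e duality. The basic local factor is
\[\delta(x)=\sum_{n\ge1}(Q-1)Q^{-n}x^n=1+\frac{Q(x-1)}{Q-x},\]
and we record that
\begin{equation}\label{e:delta}
(Q,x)\mapsto(Q^{-1},x^{-1})\quad\text{sends}\quad\delta(x)-1\quad\text{to}\quad Q^{-1}(\delta(x)-1).
\end{equation}

\subsection{Splitting types}\label{s:types}

A \emph{cover} is a finite Galois extension $\wt F\subset\ol F$ of $F$, with group $G$ and constant field $\wt M$, together with an integer $e\ge2$ such that $e$ kills $\Gal(\wt F/F\wt M)$ and $\wt M$ contains the group $\mu_e$ of $e$-th roots of unity. Every finite extension of $F$ lies in a cover. We let $\wt U\to U$ be the corresponding $G$-torsor over a small enough affine open $U\subset Y$.

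Let $K$ be large and let $\wt y\in\wt U(\ol K)$ lie over $y\in U(K)$. Define $r_{\wt y}\colon\Gal(\ol K/K)\to G$ by $\sigma(f(\wt y))=(r_{\wt y}(\sigma)f)(\wt y)$. On inertia, $r_{\wt y}$ factors through the tame character $\sigma\mapsto\sigma(\pi^{1/e})/\pi^{1/e}$, where $\pi$ is a uniformizer. Evaluation at $\wt y$ identifies the target of this character with $\mu_e\subset\wt M$. We obtain a homomorphism $\iota\colon\mu_e\to G$, which we also view as defined on $\widehat\Z(1)=\varprojlim\mu_n(\ol M)$. Let $I$ be its image, $gI$ the image of the Frobenius coset, and $D=\langle g,I\rangle$.

\begin{definition}
The \emph{type} of $\wt y$ is $\tau=(\iota,gI)$. A pair $(\iota,gI)$ is \emph{admissible} if $I$ fixes $\mu_e$ pointwise and $g\iota(\zeta)g^{-1}=\iota(g\zeta)$ for $\zeta\in\mu_e$. Its inverse is $\tau^{-1}=(\iota^{-1},g^{-1}I)$, where $\iota^{-1}(\zeta)=\iota(\zeta^{-1})$.
\end{definition}

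Types are admissible. Changing $\wt y$ by $\lambda\in G$ replaces $\iota$ by $\zeta\mapsto\lambda\iota(\lambda^{-1}\zeta)\lambda^{-1}$ and conjugates $gI$. This action commutes with inversion. We write $\one_\tau(y)=1$ if some lift of $y$ has type $\tau$, and $\one_\tau(y)=0$ otherwise.

\begin{definition}
A function $\varphi$ is \emph{Chebotarev} if, for some cover, some $U$ and some function $c$, we have $\varphi(y)=c(\iota_{\wt y},D_{\wt y})$ for all large $K$, all $y\in U(K)$ and all lifts $\wt y$. We take $c$ to be $G$-invariant and put $\varphi^\vee(y)=c(\iota_{\wt y}^{-1},D_{\wt y})$.
\end{definition}

Such functions are definable on $U$, because extensions of $K$ of bounded degree are interpretable in $K$, together with their valuations and automorphisms.

\subsection{Galois twists}

If $g$ is an automorphism of finite order of an $M$-variety $X$, we let $X^g(K)$ be the set of $x\in X(K^{\rm ur})$ on which Frobenius acts as $g$, that is, $\mathrm{Frob}(f(x))=(gf)(x)$. These are the $K$-points of an unramified twist of $X$. The next lemma is the computation of \cite{DM}, in the twisted form of \cite[\S3]{GWY}, with roots of unity added.

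\begin{lemma}\label{l:DM}
Let $X$ be smooth and projective of pure dimension $d$, with a boundary whose divisors $E_j$ are $g$-stable. For integers $s_j\ge0$ and complex roots of unity $\omega_j$, put
\[Z(g,\omega)=\int_{X^g(K_m)}\prod_j(\omega_jQ^{-s_j})^{n_j}\,d\mu .\]
For almost all $\fp$ we have $Z(g,\omega)\in\cE$ and $Q^dZ(g,\omega)^*=Z(g^{-1},\omega^{-1})$.
\end{lemma}
\begin{proof}
Let $E_J=\bigcap_{j\in J}E_j$, and let $N_{J,g}(m)$ count the points of its $g$-twist over $\mathbb F_{q^m}$. Summing over residue discs and writing $\delta=1+(\delta-1)$ gives
\[Z(g,\omega)=\sum_JN_{J,g}\prod_{j\in J}\big(\delta(\omega_jQ^{-s_j})-1\big).\]
By the trace formula, $N_{J,g}(m)$ is the alternating trace of $g^{-1}\mathrm{Frob}^m$ on the cohomology of $E_J$. Poincar\'e duality gives $Q^{d-|J|}N_{J,g}^*=N_{J,g^{-1}}$. Now apply \eqref{e:delta}.
\end{proof}

We convert ramified types into unramified twists by adding a variable, much as for the twisted arcs of the McKay correspondence \cite{DLq}. Let $(\iota,gI)$ be admissible. Let $\zeta\in\mu_e$ act on $\cO(\wt U)[z^{\pm1}]$ by $\iota(\zeta)$ on $\cO(\wt U)$ and by $z\mapsto\zeta z$. Let $g$ act with $gz=z$. By admissibility $g$ normalizes this action of $\mu_e$, so it acts on
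\[X_\iota=(\wt U\times\Gm)/\mu_e .\]
With $u=z^e$, the map $X_\iota\to U\times\Gm$ is finite \'etale and $g$-invariant.

\begin{lemma}\label{l:twist}
Let $K$ be large, $y\in U(K)$ and $u\in K^\times$, with $v(u)\equiv\varepsilon\pmod e$ and $\varepsilon=\pm1$. Fix a root $z_0=u^{1/e}$ and a Frobenius lift $\sigma$ fixing $z_0$. Then $\wt y\mapsto(\wt y,z_0)$ is a bijection from the lifts of $y$ with $\iota_{\wt y}=\iota^\varepsilon$ and $r_{\wt y}(\sigma)=g$ to the points of $X_\iota^g(K)$ over $(y,u)$.
\end{lemma}
\begin{proof}
Inertia is transitive on the $e$-th roots of $u$, so $\sigma$ exists. Each geometric point over $(y,u)$ has a unique representative $(\wt y,z_0)$. An inertia element with tame character $\zeta$ moves $\wt y$ by $\iota_{\wt y}(\zeta)$ and multiplies $z_0$ by $\zeta^\varepsilon$. It therefore fixes the point of $X_\iota$ exactly when $\iota_{\wt y}(\zeta)=\iota(\zeta^\varepsilon)$. Both $\sigma$ and $g$ fix $z_0$, so they agree on the point exactly when $r_{\wt y}(\sigma)=g$.
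\end{proof}

\subsection{Generic points}

A \emph{generic point} is an $M$-embedding $\ol F\to\ol K$ taking $F$ into $K$, where $K$ is a nonprincipal ultraproduct of a sequence of local fields whose residue characteristics tend to infinity. Such a $K$ is henselian and $\aleph_1$-saturated, its residue field $\kappa$ is pseudofinite of characteristic zero, and its value group $\Gamma$ is elementarily equivalent to $\Z$. Its inertia group is $\widehat\Z(1)$. A generic point thus gives a valuation $v$ on $\ol F$ trivial on $\ol M$, a closed subgroup $D\subset\Gal(\ol F/F)$ fixing $v$, and a homomorphism $\iota\colon\widehat\Z(1)\to D$ whose image $I$ acts trivially on the residue field of $v$. A definable function has a value at each generic point.

\begin{lemma}\label{l:generic}
Suppose that two generic points have the same $\iota$, the same $D$ and the same sets $\{f\in\ol F:v(f)\ge c\}$ for all $c\in\Z$. Then every definable function takes the same value at both.
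\end{lemma}
\begin{proof}
We mark the second point by primes. Choose $\sigma\in\Gal(\ol K/K)$ lifting a generator of $\Gal(\ol\kappa/\kappa)$, and let $\gamma\in D$ be its image. A generator of a quotient of $\widehat\Z$ lifts to a generator of $\widehat\Z$. After adjusting by inertia, we thus find $\sigma'\in\Gal(\ol K'/K')$ which maps to $\gamma$ and lifts a generator of $\Gal(\ol\kappa'/\kappa')$.

Let $\Lambda\subset F^\times$ be generated by the Pas functions. For $a\in\Lambda$ and $N\ge1$, the class of $v(a)$ modulo $N$ is read off from the action of $\iota$ on $a^{1/N}$. So the valuation data in Theorem \ref{t:pas} agree at the two points. It remains to choose angular components that make the residue data agree.

Start with any $\ac$ and $\ac'$. The residue field $\kappa_v$ of $v$ embeds in both $\ol\kappa$ and $\ol\kappa'$, and $\sigma,\sigma'$ act on it as $\gamma$. Let $\kappa_1\subset\ol\kappa$ be the algebraic closure of $\kappa_v(\ac\Lambda)$, a countable field. The embedding lemma for $\aleph_1$-saturated PAC fields \cite[Lemma 20.2.2]{FJ} gives a $\kappa_v$-embedding $\theta\colon\kappa_1\to\ol\kappa'$ with $\theta\sigma=\sigma'\theta$. It maps $\kappa_1\cap\kappa$ onto $\theta(\kappa_1)\cap\kappa'$. An isomorphism between relatively algebraically closed subfields of pseudofinite fields preserves all formulas (\cite{Ax}, \cite[\S20.10]{FJ}). It therefore suffices to modify $\ac'$ so that it equals $\theta\circ\ac$ on $\Lambda$.

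Put $\chi(a)=\theta(\ac a)/\ac'a\in\kappa'^\times$. This is trivial on units, so it is a homomorphism on $v'(\Lambda)\subset\Gamma'$. Suppose that $v'(a)\in N\Gamma'$, so also $v(a)\in N\Gamma$, and let $\zeta=\gamma(a^{1/N})/a^{1/N}$. Dividing $a$ by an $N$-th power in $K$ to make it a unit and reducing, we find an $N$-th root $\alpha$ of $\ac a$ with $\sigma\alpha=\zeta\alpha$. Likewise $\ac'a$ has an $N$-th root $\alpha'$ with $\sigma'\alpha'=\zeta\alpha'$. Then $\theta(\alpha)/\alpha'\in\kappa'$, so $\chi(a)$ is an $N$-th power in $\kappa'$.

By elementary divisors, $\chi$ now extends to every finitely generated subgroup of $\Gamma'$ containing $v'(\Lambda)$. The group $\kappa'^\times$ is $\aleph_1$-saturated, hence algebraically compact: every finitely solvable system of linear equations over it is solvable \cite[Chapter 2]{Pr}. So $\chi$ extends to $\Gamma'$, and $(\chi\circ v')\ac'$ is the required angular component.
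\end{proof}

\begin{lemma}\label{l:normal}
Let $\varphi$ be definable.
\begin{enumerate}
\item There are a cover, an open set $U$, units $f_1,\dots,f_s$ on $\wt U$ and an integer $C$ such that, for large $K$ and at generic points, $\varphi(y)$ is a fixed function of $\iota_{\wt y}$, $D_{\wt y}$ and the $[v(f_j(\wt y))]_C$.
\item If the value of $\varphi$ at a generic point depends only on $(\iota,D)$, then $\varphi$ is Chebotarev.
\item If $\varphi$ vanishes at all generic points, it vanishes on a dense open set for large $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a sequence of data as in (1) in which the covers and the sets of $f_j$ increase to $\ol F$ and $\ol F^\times$, the sets $U$ shrink to the generic point of $Y$, and $C\to\infty$. If (1) fails for large $K$, then at the $n$-th stage there are two points, over local fields of residue characteristic greater than $n$, with the same invariants and different values of $\varphi$. Their ultraproducts are two generic points contradicting Lemma \ref{l:generic}. The invariants are definable and take finitely many values, so the statement passes to generic points by {\L}o\'s's theorem. Parts (2) and (3) are proved in the same way, without the $f_j$.
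\end{proof}

\section{On the palindromicity of splitting densities}\label{s:direct}

\begin{theorem}\label{t:direct}
Let $\tau$ be an admissible type for a cover of $Y$, let $W$ be a base change of dimension $d$, and let $\mathfrak a$ be an ideal sheaf on $W$, nonzero on each component. For almost all primes, the function $\rho_\tau(m)=\int_{W(K_m)}\one_\tau\,|\mathfrak a|\,d\mu_W$ lies in $\cE$ and
\[Q^d\rho_\tau^*=\rho_{\tau^{-1}}.\]
In particular, $(\varphi,\varphi^\vee)$ is dual for every Chebotarev function $\varphi$.
\end{theorem}
\begin{proof}
Write $\tau=(\iota,g_0I)$ and pull $X_\iota$ back to $W$. For each $g\in g_0I$, choose a $g$-equivariant smooth projective model $X_g$ of the pullback, with a morphism to $W\times\PP^1$. We choose it with a $g$-stable boundary for which $u$, $\mathfrak a$ and the Jacobian of this morphism are monomial.

Let $b(m)$ be the mass of $\{u\in\PP^1(K_m):v(u)\equiv1\bmod e\}$. By the symmetry $u\mapsto u^{-1}$, it is also the mass of $\{v(u)\equiv-1\}$. Let $s$ be the order of the stabilizer of $\tau$ in $G$, which is also the stabilizer of $\tau^{-1}$. When $v(u)\equiv\varepsilon$, Lemma \ref{l:twist} shows that the twists by the elements $g^\varepsilon$, $g\in g_0I$, have altogether $s\one_{\tau^\varepsilon}(y)$ points over $(y,u)$. The change of variables formula therefore gives
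\[s\,b\,\rho_{\tau^\varepsilon}=\sum_{g\in g_0I}\int_{X_g^{g^\varepsilon}(K_m)}\Big(\frac1e\sum_{\omega^e=1}\omega^{v(u)-\varepsilon}\Big)|\mathfrak a|\,|\Jac|\,d\mu .\]
By Lemma \ref{l:DM}, applying $*$ and multiplying by $Q^{d+1}$ replaces $g$ by $g^{-1}$ and $\omega^{v(u)}$ by $\omega^{-v(u)}$. This exchanges the right hand sides for $\varepsilon=1$ and $\varepsilon=-1$. The same lemma on $\PP^1$ gives $Qb^*=b$. As $b$ is a nonzero element of $\C(Q)$, we may divide by it.

Finally, a condition on $(\iota,D)$ is the union of the types $(\iota,gI)$ with $gI$ generating $D/I$, and inversion permutes these generators.
\end{proof}

\section{The converse theorem}\label{s:converse}

Throughout this section, $(\varphi,\psi)$ is a dual pair on $Y$, and ``the Pas functions'' are those of both $\varphi$ and $\psi$. Congruences are modulo $e$ unless stated otherwise.

\subsection{Twisting the functional equation}

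\begin{lemma}\label{l:weights}
Let $W$ be a base change of dimension $d$, with a boundary on which the Pas functions and a further function $u$ are monomial. Let $e\ge1$. For almost all primes,
\[Q^d\Big(\int_{v(u)\equiv1}\varphi\prod_jT_j^{n_j}\,d\mu_W\Big)^*=\int_{v(u)\equiv-1}\psi\prod_jT_j^{n_j}\,d\mu_W .\]
Both integrals are elements of $\cE[T]$ divided by $\Delta=\prod_j(1-(T_j/Q)^N)$, for some $N$.
\end{lemma}
\begin{proof}
Let $Z_\varphi(T)=\int_{W(K_m)}\varphi\prod T_j^{n_j}d\mu_W$. We first prove $Q^dZ_\varphi(T)^*=Z_\psi(T)$ at $T_j=Q^{-s_j}$, for fixed integers $s_j\ge0$.

Let $E$ be a smooth divisor with canonical section $x$, and let $s\ge1$. Consider the quadric bundle
\[z_0z_0'+\dots+z_sz_s'=xw^2\]
in the bundle of lines of $\cO^{s+1}\oplus\cO(E)^{s+1}\oplus\cO$. We compute the density of the pushforward of its canonical measure at a point with $v(x)=n$. Where $w$ is a nonunit the projection is smooth, and the contribution does not depend on $n$. On the rest we take $w=1$. Given that the vector $z$ has valuation $i$, the sum $\sum z_az_a'$ is uniform in $\pi^i\cO_K$. So this part contributes
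\[Q^{2s+1}(1-Q^{-s-1})\sum_{i=0}^nQ^{-is}.\]
The density is thus $\alpha+\beta Q^{-sn}$, where
\[\beta=-Q^s\,\frac{Q^{s+1}-1}{Q^s-1},\qquad \alpha+\beta=1+Q+\dots+Q^{2s+1}.\]
The second equality is the point count of a smooth fibre. Both $\alpha$ and $\beta$ satisfy $Q^{2s+1}\rho^*=\rho$, and $2s+1$ is the relative dimension.

Form the fibre product over $W$ of these bundles for the pairs $(E_j,s_j)$ with $s_j>0$. It is smooth: the $j$-th equation has zero differential along the fibre only at the vertex of a singular fibre, where its differential is $-w^2dx_j$, and the $dx_j$ are independent. So it is a base change. Its functional equation is one for $\int\varphi\prod(\alpha_j+\beta_jQ^{-s_jn_j})\,d\mu_W$. Expanding the product and inducting on the number of nonzero $s_j$ proves the claim, since $\beta_j\in\C(Q)^\times$.

By Theorem \ref{t:pas}, the coefficient of $T^n$ in $Z_\varphi$ is $Q^{-\sum n_j}$ times a number that depends on $n$ only through the $\min(n_j,C)$ and the $n_j\bmod N$. We may take $e\mid N$. Hence $\Delta Z_\varphi$ and $\Delta Z_\psi$ are polynomials in $T$ of degree bounded independently of $\fp$ and $m$. Interpolation on a large finite grid of points $T_j=Q^{-s_j}$ shows that their coefficients lie in $\cE$. Evaluation at these points commutes with $*$. So $Q^dZ_\varphi^*=Z_\psi$ holds identically, for almost all primes.

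Finally, write $v(u)=\sum\ell_jn_j$. For $\omega^e=1$ we have $Q^d\big(Z_\varphi(\omega^\ell T)\big)^*=Z_\psi(\omega^{-\ell}T)$. Multiply by $\omega^{-1}$ and average over $\omega$.
\end{proof}

\subsection{The functional equation at one residue disc}

\begin{definition}\label{d:test}
A \emph{test variety} is a geometrically connected base change $W$ over $M'$ with the following data:
\begin{enumerate}
\item a boundary on which the Pas functions and further functions $u,h_1,\dots,h_s$ are monomial;
\item integers $e\ge2$ and $C$, and a cyclic extension $M''/M'$ with a generator $g$ of its group;
\item functions $c,c'$ with the following property. Let $K$ be a large local field over $M'$ whose Frobenius acts on $M''$ as $g^{\pm1}$. For $y\in W(K)$ off the boundary, put $t=([v(h_j(y))]_C)_j$. Then $\varphi(y)=c(t)$ if $v(u(y))\equiv1$, and $\psi(y)=c'(t)$ if $v(u(y))\equiv-1$.
\end{enumerate}
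\end{definition}

Both $v(u)$ and $t$ are functions of the order vector $n$, and we write them as $\ell(n)=\sum\ell_jn_j$ and $t(n)$. A \emph{stratum} $S$ is a geometric connected component of the locus of points lying on exactly the $E_j$ with $j$ in a given set $J_S$. We call $S$ \emph{active} if it is defined over $M'$ and the $\ell_j$, $j\in J_S$, generate $\Z/e$. Put $d=\dim W$.

A test variety remains one if we add general hypersurfaces to the boundary, blow up closures of strata, or extend $M'$ by a field linearly disjoint from $M''$. By the last operation we can give an active stratum a rational point. Indeed, at a large prime inert in $M''$ it has a point over the henselization, by Lang--Weil and Hensel's lemma.

\begin{lemma}\label{l:local}
Let $W$ be a test variety, $Z=\bigcap_{j\in J}E_j$ and $a\in\Q$. Let $\Sigma\subset Z$ be a finite closed subset and $P\in\Sigma$ a rational point. Suppose that, over the fields $K$ of Definition \ref{d:test} and at points reducing to $Z\setminus\Sigma$, we have $\varphi=a$ when $v(u)\equiv1$ and $\psi=a$ when $v(u)\equiv-1$. Consider the following integrals over the residue disc of $P$:
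\[L_+=\int_{v(u)\equiv1}(\varphi-a)\prod_{j\in J}(T_j^{n_j}-1)\,d\mu_W,\qquad L_-=\int_{v(u)\equiv-1}(\psi-a)\prod_{j\in J}(T_j^{n_j}-1)\,d\mu_W .\]
They are rational functions of $Q$ and $T$, and $Q^dL_+^*=L_-$.
\end{lemma}
\begin{proof}
Rationality follows from Definition \ref{d:test}(3). Choose $b\in M'$ that is not a square in $M''$, and a rational function $f$ equal to $1$ at $P$ and to $b$ at the other points of $\Sigma$. Adjoin $\sqrt f$ and resolve. This gives a base change $W'\to W$ which is an \'etale double cover near $\Sigma$, with a boundary containing the preimage of that of $W$.

The orders $n_j$ are nonnegative combinations of the orders on $W'$. So Lemma \ref{l:weights}, for the dual pair $(\varphi-a,\psi-a)$, gives the functional equation for the two integrals taken over all of $W'(K_m)$.

Let $r=[M'':M']$. Choose a large prime with Frobenius $g$ in $M''$ at which $b$ is not a square, and let $m\equiv\pm1\pmod{2r}$. The integrands vanish unless the image in $W$ reduces to $\Sigma$. The disc of $P$ has two isometric preimages, and the other discs have no preimage. So the integrals over $W'$ equal $2L_\pm$. The indicator function of $m\equiv\pm1\pmod{2r}$ lies in $\cE$ and is fixed by $*$. Multiplying by it, we obtain $Q^dL_+^*=L_-$ for infinitely many values of $Q$, hence identically.
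\end{proof}

\begin{lemma}\label{l:constant}
Let $S$ be an active stratum. There is a number $c(S)$ such that, for $n\in\Z_{>0}^{J_S}$, we have $c(t(n))=c(S)$ if $\ell(n)\equiv1$, and $c'(t(n))=c(S)$ if $\ell(n)\equiv-1$.
\end{lemma}
\begin{proof}
Take a rational point $P\in S$ and add general hypersurfaces through it until it lies on $d$ divisors $E_1,\dots,E_d$. For $n\in\Z_{>0}^d$, let $a_+(n)=c(t(n))$ if $\ell(n)\equiv1$ and $a_-(n)=c'(t(n))$ if $\ell(n)\equiv-1$, both being zero otherwise. Put $A_\pm(x)=\sum_na_\pm(n)x^n$.

Apply Lemma \ref{l:local} with $J=\{1,\dots,d\}$, $\Sigma=Z$ and $a=0$. Up to terms independent of one of the $T_j$, we have $L_\pm=(Q-1)^dA_\pm(T/Q)$. Hence $(-1)^dA_+(x^{-1})-A_-(x)$ is a sum of rational functions, each independent of one variable. All denominators are products of one-variable polynomials, so we can expand in Laurent series at $x=0$. The coefficient of $x^n$ vanishes whenever all $n_j\ne0$.

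In each variable, $a_+$ is $e$-periodic from $C$ onwards. We can thus write $a_+=\sum_{R\subset J}a_R$, where $a_R$ has finite support in the variables indexed by $R$ and is $e$-periodic in the others. For a periodic sequence $(b_n)_{n\in\Z}$ we have, as rational functions,
\[\sum_{n\ge1}b_nx^{-n}=-\sum_{n\ge0}b_{-n}x^n .\]
So if $n_j<0$ for $j\in R$ and $n_j>0$ otherwise, the coefficient of $x^n$ in $A_+(x^{-1})$ is $(-1)^{d-|R|}a_R(-n)$. The series $A_-$ has only positive exponents. It follows that $a_R=0$ for $R\neq\emptyset$. Thus $a_+$ is periodic, and $a_-(n)=a_+(-n)$.

When all $n_j\ge C$, the vector $t(n)$ has a constant value $t_\infty$. By periodicity, $c(S)=c(t_\infty)$ has the required properties.
\end{proof}

\begin{lemma}\label{l:adjacent}
If $S$ and $S'$ are active and $S'\subset\ol S$, then $c(S)=c(S')$.
\end{lemma}
\begin{proof}
We may take the $E_j$ irreducible over $M'$. For $J_S\subset J\subset J_{S'}$, exactly one stratum with index set $J$ has $S'$ in its closure, and it is active. So we may assume $J_{S'}=J_S\sqcup\{1\}$. The components of $\bigcap_{j\in J_S}E_j$ other than $\ol S$ are disjoint from $\ol S$, and there are none if $|J_S|=1$. After blowing them up, this intersection is $\ol S$.

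Take a rational point $P\in S'$ and add general hypersurfaces through it until it lies on $E_1,\dots,E_d$. Then $Z=E_2\cap\dots\cap E_d$ is a curve in $\ol S$, and $\Sigma=Z\setminus S$ is finite. By Lemma \ref{l:constant}, Lemma \ref{l:local} applies with $a=c(S)$, and
\[L_\pm=(c(S')-c(S))\cdot\frac1e\sum_{\omega^e=1}\omega^{\mp1}\,\delta(\omega^{\ell_1})\prod_{j=2}^d\big(\delta(\omega^{\ell_j}T_j)-\delta(\omega^{\ell_j})\big).\]
By \eqref{e:delta}, applying $*$ and multiplying by $Q$ turns each factor of the product into the same factor for $\omega^{-1}$. It turns $\delta(\omega^{\ell_1})$ into $\delta(\omega^{-\ell_1})+Q-1$. Therefore
\[0=Q^dL_+^*-L_-=(c(S')-c(S))\,(Q-1)^d\sum_{\substack{n_2,\dots,n_d\ge1\\ \ell(0,n_2,\dots,n_d)\equiv-1}}\ \prod_{j=2}^dQ^{-n_j}(T_j^{n_j}-1).\]
Since $S$ is active, the sum is nonempty, and so it is a nonzero power series in $T$. Hence $c(S')=c(S)$.
\end{proof}

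\subsection{From valuations to covers}

Fix a pair $(\iota,D)$ arising from a generic point, and let $I$ be the image of $\iota$. Let $\cV$ be the set of valuations of $\ol F$ which are trivial on $\ol M$, are fixed by $D$, and on whose residue field $I$ acts trivially. It contains the valuation of every generic point with invariants $(\iota,D)$.

\begin{lemma}\label{l:coarsen}
There is a function $\Phi\colon\cV\to\Q$ such that:
\begin{enumerate}
\item $\Phi(v)=\Phi(w)$ whenever $w$ is a coarsening of $v$;
\item at a generic point with invariants $(\iota,D)$ and valuation $v$, the value of $\varphi$ is $\Phi(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A test variety.} Apply Lemma \ref{l:normal}(1) to $\varphi$ and $\psi$, with a common cover and common $f_j$. Let $D_0\subset G$ be the image of $D$, and put $h_j=\prod_{\lambda\in D_0}\lambda f_j$. Choose $\gamma\in D$ generating $D/I$ topologically. It acts on $X_\iota$, whose function field is $L=\wt F(z)^{\mu_e}$, and it fixes $u$ and the $h_j$.

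Let $X$ be a $\gamma$-equivariant smooth projective model of $L$ mapping to $Y$. We choose it with a $\gamma$-stable boundary whose complement lies in $X_\iota$ and on which $u$, the $h_j$ and the Pas functions are monomial. Let $M_1\supset\wt M$ be a finite Galois extension of $M$ over which all strata of $\ol X=X\otimes_{\wt M}\ol M$ are defined. Let $r$ be the order of $\gamma$ on $X\otimes_{\wt M}M_1$. Choose a cyclic extension $M_2/M$ of degree $r$, linearly disjoint from $M_1$, with generator $\gamma_2$, and put $M''=M_1M_2$.

The automorphism $g=\gamma\otimes\gamma_2$ of $X\otimes_{\wt M}M''$ has order $r$ and acts faithfully on $M''$. It is therefore a descent datum, and defines a variety $W$ over $M'=(M'')^g$. The boundary, the map to $Y$ and the functions $u,h_j$ descend to $W$. So does every $\gamma$-stable stratum of $\ol X$.

If the Frobenius of $K$ acts on $M''$ as $g^{\pm1}$, a point of $W(K)$ off the boundary gives a point of $X_\iota^{\gamma^{\pm1}}(K)$. When $v(u)\equiv\varepsilon$, Lemma \ref{l:twist} shows that the corresponding $\wt y$ has invariants $(\iota^\varepsilon,D_0)$. In particular $v(h_j)=|D_0|\,v(f_j(\wt y))$. So $W$ is a test variety, with $C$ multiplied by $|D_0|$, where $c$ and $c'$ are the normal forms of $\varphi$ at $(\iota,D_0)$ and of $\psi$ at $(\iota^{-1},D_0)$.

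\emph{Definition of $\Phi$.} Extend $w\in\cV$ to the valuation $w^+$ of $\ol F(z)$ that takes first the order at $z=0$ and then the $w$-value of the leading coefficient. Let $S(w)$ be the stratum of $\ol X$ containing the centre of $w^+$. It is $\gamma$-stable, since $w^+$ is.

We claim that $S(w)$ is active. Otherwise some prime $l\mid e$ divides all $\ell_j$ with $j\in J_{S(w)}$. Then $z^{e/l}/x$ is a $w^+$-unit for some $x\in L\ol M$, and a generator $\zeta$ of $\mu_e$ multiplies this unit by $\zeta^{e/l}\neq1$. This is impossible, because $w^+$ has the same residue field as $w$, on which $I$ acts trivially.

Put $\Phi(w)=c(S(w))$. If $w$ coarsens $v$, then $w^+$ coarsens $v^+$ and $S(v)\subset\ol{S(w)}$. So (1) follows from Lemma \ref{l:adjacent}.

\emph{Proof of (2).} Let $\Gamma$ be the value group of the field $K$ of the generic point. The lexicographic product $\Gamma^+=\Q\times\Gamma$ is again elementarily equivalent to $\Z$. We realize $v^+$ in $\Gamma^+\otimes\Q$ by giving $z$ the value $(1,1/e)$. The leading term $az^i$ of an element of $L\ol M$ satisfies $\iota(\zeta)a=\zeta^{-i}a$. So $a\pi^{i/e}\in K^{\rm ur}$, where $\pi\in K$ has value $1$, and $v^+$ maps $(L\ol M)^\times$ into $\Gamma^+$.

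The values of the local equations of the $E_j$ at the centre of $v^+$ thus form a vector $n\in(\Gamma^+_{>0})^{J_{S(v)}}$. It satisfies $\ell(n)=(e,1)\equiv1$, and $t(n)$ is the truncation of $(v(h_j))_j=(|D_0|\,v(f_j))_j$. By elementary equivalence, some vector of positive integers has the same two properties. Lemma \ref{l:normal}(1) and Lemma \ref{l:constant} now show that the value of $\varphi$ is $c(S(v))$.
\end{proof}

\begin{theorem}\label{t:converse}
If $(\varphi,\psi)$ is a dual pair of definable functions on $Y$, then $\varphi$ is Chebotarev, and $\psi=\varphi^\vee$ on a dense open subset for large $K$.
\end{theorem}
\begin{proof}
Consider two generic points with the same $(\iota,D)$ and with valuations $v,v'$. Let $w$ be their finest common coarsening. It is fixed by $D$, and we claim that $w\in\cV$. This is clear if $w$ is $v$ or $v'$. Otherwise $v$ and $v'$ induce independent nontrivial valuations on the algebraically closed residue field $\kappa_w$. Both are fixed by $D$, so their restrictions to $\kappa_w^D$ are henselian and independent. By F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}, a field with two independent nontrivial henselian valuations is separably closed. So $D$ acts trivially on $\kappa_w$, which proves the claim.

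By Lemma \ref{l:coarsen}, the values of $\varphi$ at the two points are $\Phi(v)=\Phi(w)=\Phi(v')$. By Lemma \ref{l:normal}(2), $\varphi$ is Chebotarev, and by symmetry so is $\psi$.

Write $\varphi=c(\iota,D)$ and $\psi=c'(\iota,D)$ for a common cover. Given a generic point, construct the test variety of Lemma \ref{l:coarsen} for the dual pair $(\psi,\varphi)$, using this cover and no $f_j$. It has an active stratum, so Lemma \ref{l:constant} gives $c'(\iota,D_0)=c(\iota^{-1},D_0)$. Thus $\psi=\varphi^\vee$ at every generic point, and Lemma \ref{l:normal}(3) finishes the proof.
\end{proof}

If $\varphi=\psi=\one_A$, we may take $\Theta=\{(\iota,D):c(\iota,D)=c(\iota^{-1},D)=1\}$. Together with Theorem \ref{t:direct}, this proves Theorem \ref{t:main}.

\begin{corollary}\label{c:boolean}
The universally palindromic subsets of $Y$ form a Boolean algebra, which contains the level sets of every definable $\varphi$ with $(\varphi,\varphi)$ dual. If $A$ is universally palindromic and $\mathfrak a\ne0$, then $\rho=\int_{A(K_m)}|\mathfrak a|\,d\mu_Y$ satisfies $Q^{\dim Y}\rho^*=\rho$ for almost all $\fp$.
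\end{corollary}
\begin{proof}
By Theorem \ref{t:converse}, finitely many such sets or functions are described on a common cover by data invariant under $\iota\mapsto\iota^{-1}$. This property is preserved by Boolean operations and by taking level sets. Apply Theorem \ref{t:direct}.
\end{proof}

\section{The density of hypersurfaces with a rational point}\label{s:hyper}

Let $k,n\ge1$, let $Y$ be the projective space over $\Q$ of forms of degree $k$ in $n+1$ variables, and let $A\subset Y$ be the definable set of forms with a nontrivial zero.

\begin{theorem}\label{t:hyper}
The set $A$ is universally palindromic if $n=1$, $k\le2$ or $n\ge k^2$. In all other cases, $\one_A$ belongs to no dual pair.
\end{theorem}
\begin{proof}
If $k=1$ or $n\ge k^2$, then $A(K)=Y(K)$ for large $K$, in the second case by Ax and Kochen \cite{AK}. If $n=1$, a squarefree form has a zero exactly when $D$ fixes one of its roots.

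If $k=2$, diagonalize the generic form as $\sum a_ix_i^2$ and adjoin the square roots of $-1$ and of the $a_i$. Here $\iota=\iota^{-1}$ records the parities of the $v(a_i)$, and $D$ records which products of $-1$ and the $a_i$ are squares. In odd residue characteristic, the form is isotropic exactly when three of the $v(a_i)$ have the same parity or some $-a_ia_j$ with $i\ne j$ is a square. In all these cases Theorem \ref{t:direct} applies.

Now let $k\ge3$ and $2\le n<k^2$. By Theorem \ref{t:converse}, it suffices to show that no cover $\wt U\to U$ determines solubility. Divide the variables into $k$ possibly empty blocks $x^{(0)},\dots,x^{(k-1)}$ of size at most $k$, the first of size at least $3$. Fix a cyclic number field of degree $k$, and let $N_j$ be its norm form restricted to a subspace with coordinates $x^{(j)}$. Let $B$ be the Fermat form of degree $k$ in $x^{(0)}$, and let $H\in U(\Q)$. Consider
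\[f_{s,u}=N_0+sB+\sum_{j=1}^{k-1}u^jN_j+u^kH .\]
The generic member lies in $U$, as we see by letting $u\to\infty$.

By Puiseux's theorem, the pullback of $\wt U$ has a point over $F_1((u^{1/e}))$, for some $e$ and some finite Galois extension $F_1/\Q(s)$. We enlarge $e$ to be divisible by $k$ and by the ramification indices of $F_1$ over $s=0$, and we adjoin $\mu_e$ to $F_1$. This point gives a homomorphism $\mu_e\rtimes\Gal(F_1/\Q(s))\to G$. Its coordinates are algebraic Laurent series. By Eisenstein's theorem they converge $p$-adically for each $s\in\Q_p$ outside a fixed finite set of algebraic numbers and all small enough $u\ne0$. For such $(s,u)$, the type of $f_{s,u}$ is the image of the type of $(s,u)$ in $F_1(u^{1/e})$.

Let $p$ be a large prime inert in the cyclic field. By Abhyankar's lemma, $F_1$ is unramified at the point $s=p^e$; let $g$ be a Frobenius element there. By the Chebotarev theorem for curves over $\mathbb F_p$, there is $s'\in\Z_p$, outside the finite set, which is unramified with the same Frobenius $g$ and for which $N_0+s'B$ is nonsingular modulo $p$. Let $u=p^{1+ea}$ with $a$ large. Then $(p^e,u)$ and $(s',u)$ both have type $(\mathrm{id},g\mu_e)$ in $F_1(u^{1/e})$, so $f_{p^e,u}$ and $f_{s',u}$ have the same type in $\wt U$.

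The reduction of $f_{s',u}$ is $N_0+s'B$, a nonsingular form in at least three variables. It has a smooth zero by Lang--Weil, so $f_{s',u}$ is soluble. On the other hand, the forms $N_0+p^eB,N_1,\dots,N_{k-1}$ are anisotropic modulo $p$. At a primitive vector $x$, each nonzero block contributes to $f_{p^e,u}(x)$ a term of valuation $jv(u)+kv(x^{(j)})$. These numbers are distinct modulo $k$, and the least is at most $(k-1)v(u)<v(u^kH(x))$. So $f_{p^e,u}$ is insoluble, and the cover does not determine solubility.
\end{proof}

\end{document}
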